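\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{claim}{Claim}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{prop}[claim]{Proposition}
\newtheorem{defin}[claim]{Definition}
\newtheorem{corollary}[claim]{Corollary}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\NN}{\mathfrak{N}}
\newcommand{\semi}{\chi_{1/2}}

\begin{document}

\title{Absolute Torsion and Totally Real Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which closed manifolds of odd dimension $n$ have a totally
real embedding in $\C^n$. The obstruction is the parity of the number of
double points of a totally real immersion, which behaves under cobordism
like the sign term of the absolute Whitehead torsion. For $n\equiv 1$
(mod 4) we identify it with a twisted absolute torsion plus a
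Stiefel-Whitney number. For $n\equiv 3$ (mod 4) it is a
semi-characteristic plus a signature defect if the manifold is
orientable, and it is given by a cobordism formula in general.
\end{abstract}

\maketitle

\section*{Introduction}

An immersion $f:M\to\C^n$ of a closed smooth $n$-manifold is
\emph{totally real} if its complexified derivative
$$\phi~=~df\otimes\C~:~TM\otimes\C\to M\times\C^n$$
is an isomorphism. Gromov \cite{gromov} showed that up to homotopy every
trivialization $\phi$ arises in this way. If $M$ is connected and
$n\geq3$ is odd then $f$ can be deformed to a totally real embedding
exactly when
$$d(M,\phi)~=~\#\{\text{double points of }f\}\in\Z_2$$
is zero. To decide which manifolds embed one must therefore calculate
$d(M,\phi)$ from the topology of $M$, without knowing the immersion.

In even dimensions the double points are governed by the Euler
characteristic (\cite{wells}, \cite{audin}). In odd dimensions the sphere
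$S^n$ embeds only for $n=1,3$, and every orientable 3-manifold embeds
(\cite{gromov}, \cite{forstneric}). Audin \cite{audin} proved that for
orientable manifolds of dimension $4j+1\geq5$ the obstruction is the
Kervaire semi-characteristic,
$$d(M,\phi)~=~\semi(M;\Z_2)~.$$
She obtained the same formula for stably parallelizable manifolds with
$n\neq1,3$, and for spin manifolds in most dimensions $8j+3$. As far as I
know these remain the best results (see \cite{eems} and \cite{kt} for
later uses of them). They leave the problem open for general orientable
manifolds of dimension $n\equiv3$ (mod 4), and for non-orientable
manifolds.

Our treatment of the remaining cases has a parallel in the work of
Korzeniewski \cite{korz}.
He refined the torsion of a Poincar\'e complex to an \emph{absolute
torsion}, which retains the sign that is usually discarded. The sign is
not a cobordism invariant, but the error is the Euler characteristic of
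the cobordism. It is thus an invariant of round cobordism, and he
identified it by evaluation on generators: in dimension $4j+1$ it is the
rational semi-characteristic. The number $d(M,\phi)$ has the same error
term. Our plan is to find computable invariants which share this error
term, and to compare them with $d$ on products and mapping tori.

In section \ref{section:double} we prove the cobordism formula
$$d(\partial W,\phi)~=~\chi(W)+V_k[W,\phi]\in\Z_2$$
for an arbitrary compact manifold $W^{2k}$, where $V_k$ is the Wu
polynomial in the relative Chern classes. Section \ref{section:sign}
introduces the two invariants with which $d$ will be compared. In
dimension $4j+1$ the Maslov class gives a square root $\C_\phi$ of the
orientation system, so that even a non-orientable manifold has an
absolute torsion $\tau(M,\phi)=\semi(M;\C_\phi)$. In dimension $4l-1$ we
use the signature defect $\delta(M,\phi)$. Its parity depends on the
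signature modulo 4 of a manifold bounded by two copies of $M$.

Section \ref{section:generators} constructs the generators. The main
result, proposition \ref{prop:main}, is proved in section
\ref{section:identify}. It states that
$$d(M,\phi)=\left\{\begin{array}{ll}
\tau(M,\phi)+w_2w_{n-2}[M] & \text{if } n\equiv1\ (\mathrm{mod}\ 4),\\[1ex]
\semi(M;\Q)+\delta(M,\phi) & \text{if } n\equiv3\ (\mathrm{mod}\ 4),\
M\text{ orientable.}
\end{array}\right.$$
For a non-orientable manifold with $n\equiv3$ (mod 4) the answer is less
intrinsic: it is the cobordism formula, applied to any cobordism from $M$
to certain standard manifolds. Such a cobordism always exists. Corollary
\ref{cor:embed} is the resulting embedding criterion in all odd
dimensions $n\geq3$. In section \ref{section:examples} we show that the
vanishing of $\semi(M;\Z_2)$ is neither necessary nor sufficient for an
embedding, already for simply-connected 11-manifolds and for
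non-orientable 5-manifolds.

The comparison of $d$ with a semi-characteristic by means of cobordism,
and the special role of the dimensions $2^q-1$, go back to Audin's work;
no novelty is claimed for corollary \ref{cor:change}. Her theorem in
dimension $4j+1$ is used in our proof. Invariants with error term
$\chi(W)$ are studied for general tangential structures by Hoekzema,
Stehouwer and Vesel\'a \cite{hsv}.

\tableofcontents

\section{Double points of totally real immersions.}
\label{section:double}

In this section we define the double point number and find its behaviour
under cobordism. Manifolds are smooth and compact, and cohomology has
$\Z_2$ coefficients unless others are shown. Throughout the paper
$n=2k-1\geq3$.

\subsection{Complex framings.}

\begin{defin}
A \emph{complex framing} of a manifold $M$ is a homotopy class $\phi$ of
stable trivializations of $TM\otimes\C$. We call $(M,\phi)$ a
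\emph{$\C$-framed manifold}.
\end{defin}

Since $U/U(m)$ is $2m$-connected, the word ``stable'' may be omitted. The
group $K^{-1}(M)=[M,U]$ acts freely and transitively on the complex
framings. A complex framing restricts to the boundary, and to any
hypersurface with trivial normal bundle. The direction of the normal
vector does not matter, because $U(1)$ is connected.

We recall the following from Gromov \cite[2.4.5]{gromov} and Whitney
\cite{whitney1}; see also \cite{forstneric} and \cite[chapter 19]{em}.

\begin{prop}
\label{prop:gromov}
Let $M$ be a closed $m$-manifold.
\begin{enumerate}
\item The map $f\mapsto df\otimes\C$ is a bijection from the homotopy
classes of totally real immersions $M\to\C^m$ to the complex framings of
$M$.
\item Suppose that $M$ is connected and that $m\geq3$ is odd. A
self-transverse totally real immersion is homotopic through totally real
immersions to an embedding if and only if it has an even number of double
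points.
\end{enumerate}
\end{prop}

\begin{defin}
The \emph{double point number} $d(M,\phi)\in\Z_2$ of a closed $\C$-framed
$n$-manifold is the number of double points of a self-transverse totally
real immersion inducing $\phi$.
\end{defin}

This is well defined since regular homotopy preserves the parity, and it
is additive under disjoint union.

\subsection{The Wu polynomials.}

Let $A(t)=1+t+t^2+t^4+t^8+\ldots\in\Z_2[[t]]$. The \emph{Wu polynomials}
$V_k$ form the multiplicative sequence of $A$:
$$\sum_k V_k(\sigma_1,\ldots,\sigma_k)~=~\prod_a A(t_a)~,$$
where the $\sigma_i$ are the elementary symmetric functions of the $t_a$.
By the splitting principle the Wu classes $v=Sq^{-1}w$ of a real bundle
are $V_k(w_1,\ldots,w_k)$. Likewise the component of $Sq^{-1}c$ in degree
$2k$ is $V_k(c_1,\ldots,c_k)$ for a complex bundle.

\begin{lemma}
\label{lemma:wu}
\begin{enumerate}
\item The coefficient of $\sigma_k$ in $V_k$ is non-zero if and only if
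$k$ is a power of 2.
\item The Hirzebruch polynomial $L_l$ has coefficients in $\Z_{(2)}$, and
$$L_l(p_1,\ldots,p_l)~\equiv~V_{2l}(0,p_1,0,p_2,\ldots,0,p_l)\pmod 2~.$$
\item A closed $\C$-framed manifold of positive dimension has even Euler
characteristic.
\end{enumerate}
\end{lemma}
\begin{proof}
By Newton's formula the coefficients in part 1 have generating function
$tA'/A$. Since $A'=1$ and $A^2+A=t$, this is $A+1=\sum_q t^{2^q}$.

For part 2, the $L_l$ form the multiplicative sequence of
$\sum_i 2^{2i}B_{2i}z^i/(2i)!$. For $i>0$ the 2-adic valuation of the
$i$th coefficient is one less than the number of ones in the binary
expansion of $i$. So the series reduces to $A(z)$, and $L_l\equiv V_l$.
Taking the $t_a$ equal in pairs and using $A(t)^2=A(t^2)$ gives
$V_{2l}(0,p_1,\ldots,0,p_l)=V_l(p_1,\ldots,p_l)$.

Part 3 is clear in odd dimensions. In dimension $2m>0$ we have
$w_i^2=c_i(TM\otimes\C)=0$ for $i>0$, so $\chi(M)\equiv v_m^2[M]=0$.
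\end{proof}

\subsection{The cobordism formula.}

Let $W$ be a $2k$-manifold and $\phi$ a complex framing of
$M=\partial W$. Then $TW\otimes\C$ descends to a bundle over $W/M$, with
Chern classes
$$c_i(W,\phi)\in H^{2i}(W,M;\Z)\qquad(i>0)~.$$
We write $V_k[W,\phi]\in\Z_2$ for the value of $V_k$ of these classes on
the fundamental class.

\begin{prop}
\label{prop:cobordism}
For any such $W$ and $\phi$
$$d(M,\phi)~=~\chi(W)+V_k[W,\phi]\in\Z_2~.$$
\end{prop}
\begin{proof}
Suppose that $E$ is a stable real bundle over $W$ with a reduction of
$E|_M$ to rank $n$. The obstruction to extending the reduction is the
pull-back $\widetilde w(E)\in H^{2k}(W,M)$ of the generator of
$H^{2k}(BO,BO(n))=\Z_2$. If $\zeta$ is a stable bundle over $W/M$ then
$E\oplus\zeta$ inherits a reduction over $M$, and
\begin{equation}
\label{eqn:whitney}
\widetilde w(E\oplus\zeta)~=~\widetilde w(E)+
\big(w(E)(w(\zeta)-1)\big)_{2k}~.
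\end{equation}
Indeed the universal case lies in $H^{2k}(BO\times BO,BO(n)\times *)$.
This group injects into $H^{2k}(BO\times BO)$, because restriction to
$BO(n)$ is onto, and there (\ref{eqn:whitney}) is the Whitney sum
formula.

The outward normal reduces $TW|_M$ to $TM$, and by the Poincar\'e-Hopf
theorem $\widetilde w(TW)[W]=\chi(W)$.

Let $f$ be a self-transverse totally real immersion inducing $\phi$. Its
normal bundle $iTM$ is a reduction over $M$ of the stable normal bundle
$\nu$ of $W$. Extend $f$ to a generic map $G:W\to\C^n\times[0,\infty)$
which is a product near the boundary. The target has dimension $4k-1$, so
the singularities of $G$ are finitely many cross-caps \cite{whitney2}.
Their number modulo 2 is the obstruction to making $dG$ injective
relative to $M$, which is $\widetilde w(\nu)[W]$. The double points of
$G$ form circles and arcs, and the ends of the arcs are the cross-caps
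and the double points of $f$. Hence $\widetilde w(\nu)[W]=d(M,\phi)$.

Let $\zeta$ be a stable complex inverse over $W/M$ of
$TW\otimes\C=TW\oplus iTW$. There are stable isomorphisms
$$\nu~\cong~\nu\oplus TW\oplus iTW\oplus\zeta~\cong~iTW\oplus\zeta~.$$
Over $M$ the bundle $\zeta$ is trivialized by means of $df\otimes\C$, so
the composite respects the reductions to $iTM$. Write $w=w(TW)$, and let
$c\in H^*(W/M)$ be the total class $c(W,\phi)$ modulo 2. Then
$w(\zeta)=c^{-1}$, and $c$ has image $w^2$ in $H^*(W)$. Now
(\ref{eqn:whitney}) gives
$$d(M,\phi)+\chi(W)~=~\big(w(c^{-1}-1)\big)[W]~=~
\big(w^{-1}(c-1)\big)[W]~.$$
Wu's formula says that $(Sq\,x)[W]=(vx)[W]$ for $x\in H^*(W,M)$. Taking
$x=v^{-1}Sq^{-1}(c-1)$ we obtain
$$\big(w^{-1}(c-1)\big)[W]~=~\big(Sq^{-1}(c-1)\big)[W]~=~V_k[W,\phi]~.$$
\end{proof}

An element $g\in K^{-1}(M)$ is a stable bundle over the suspension
$\Sigma M_+$. We write $c_k(g)\in\Z_2$ for the value of its $k$th Chern
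class on the suspended fundamental class.

\begin{corollary}
\label{cor:change}
\begin{enumerate}
\item If $\phi$ extends to a complex framing of $W$ then
$d(\partial W,\phi)=\chi(W)$.
\item If $k$ is not a power of 2 then $d(M,\phi)$ is independent of
$\phi$. If $k$ is a power of 2 then $d(M,g\phi)=d(M,\phi)+c_k(g)$.
\end{enumerate}
\end{corollary}
\begin{proof}
In part 1 the relative Chern classes vanish. For part 2 take
$W=M\times I$ with the framings $\phi$ and $g\phi$ at the two ends. Then
$\chi(W)=0$, and products vanish in the reduced cohomology of
$W/\partial W=\Sigma M_+$. Apply lemma \ref{lemma:wu} part 1.
\end{proof}

We shall need the following theorem of Audin \cite{audin}.

\begin{prop}
\label{prop:audin}
A closed connected orientable $\C$-framed manifold $N$ of dimension
$4j+1\geq5$ has a totally real embedding in $\C^{4j+1}$ if and only if
$\sum_{r\leq2j}\dim H^r(N;\Z_2)$ is even.
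\end{prop}

Here $k=2j+1$ is not a power of 2. So when the sum is even \emph{every}
complex framing of $N$ is induced by an embedding, by corollary
\ref{cor:change} and proposition \ref{prop:gromov}.

\section{Sign terms of odd-dimensional manifolds.}
\label{section:sign}

We now construct two other invariants which satisfy corollary
\ref{cor:change} part 1.

\subsection{Semi-characteristics.}

Let $\Lambda$ be a local system of one-dimensional vector spaces over a
field, such that $\Lambda\otimes\Lambda$ is the orientation system. Cup
product gives a bilinear Poincar\'e duality pairing on cohomology with
coefficients in $\Lambda$. The total Betti number
$b(M;\Lambda)=\sum_r\dim H^r(M;\Lambda)$ of a closed manifold of odd
dimension is therefore even.

\begin{defin}
The \emph{semi-characteristic} of a closed $n$-manifold is
$$\semi(M;\Lambda)~=~\tfrac12\,b(M;\Lambda)~=~
\sum_{r<k}\dim H^r(M;\Lambda)\in\Z_2~.$$
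\end{defin}

The next lemma is classical for constant coefficients \cite{lmp}.

\begin{lemma}
\label{lemma:rank}
Let $\Lambda$ be such a local system on $W^{2k}$, and let $\rho$ be the
rank of the intersection form on $H^k(W,\partial W;\Lambda)$. Then
$$\semi(\partial W;\Lambda)~=~\chi(W)+\rho\in\Z_2~.$$
\end{lemma}
\begin{proof}
With coefficients in $\Lambda$ there is an exact sequence
$$0\to H^0(W,\partial W)\to\ldots\to H^{k-1}(\partial W)\to
H^k(W,\partial W)\to J\to0~,$$
where the image $J\subset H^k(W)$ has dimension $\rho$. Add up the
dimensions, using $\dim H^r(W,\partial W)=\dim H^{2k-r}(W)$.
\end{proof}

\subsection{The absolute torsion in dimension $4j+1$.}

A complex framing exhibits $\det TM$ as a family of real lines in $\C$.
This gives the \emph{Maslov map} $\mu:M\to\mathbf{RP}^1=S^1$, whose class
in $H^1(M;\Z)$ reduces to $w_1(M)$. Let $\C_\phi$ be the local system
with monodromy $i^{\mu(\gamma)}$ along a loop $\gamma$. Its square is the
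orientation system. The chain complex of a closed manifold with
coefficients in $\C_\phi$ is thus a symmetric Poincar\'e complex over
$\C$, with the trivial involution.

The absolute torsion of a symmetric Poincar\'e complex is additive and
natural in the ring \cite{korz}. In odd dimensions it is a homotopy
invariant when the involution on $K_1$ is trivial, and over $\Z$ in
dimension $4j+1$ it is $(-1)^{\semi(C;\Q)}$. An $n$-dimensional complex
over $\C$ is homotopy equivalent to a sum of complexes having one copy of
$\C$ in each of two complementary degrees, and these are induced from
$\Z$. So for $n=4j+1$ the absolute torsion of $M$ with coefficients in
$\C_\phi$ is $(-1)^{\tau(M,\phi)}$, where
$$\tau(M,\phi)~=~\semi(M;\C_\phi)\in\Z_2~.$$
We use this formula as the definition of $\tau$.

\begin{lemma}
\label{lemma:tau}
If $(W,\phi)$ is a $\C$-framed manifold of dimension $4j+2$ then
$\tau(\partial W,\phi)=\chi(W)$.
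\end{lemma}
\begin{proof}
The intersection form on $H^{2j+1}(W,\partial W;\C_\phi)$ is
skew-symmetric, so it has even rank. Apply lemma \ref{lemma:rank}.
\end{proof}

\subsection{The signature defect in dimension $4l-1$.}

Here the intersection form of a coboundary is symmetric and may have odd
rank. We compensate for this with the signature defect of Hirzebruch
\cite{hirzebruch}. For an oriented $W^{4l}$ with $\C$-framed boundary,
let $L_l[W,\phi]\in\Z_{(2)}$ be the $L$-number formed from the classes
$p_i=(-1)^ic_{2i}(W,\phi)$. Recall from \cite{wall} that, in dimensions
not divisible by 4, an oriented manifold which bounds in the unoriented
sense also bounds in the oriented sense.

\begin{defin}
Let $(M,\phi)$ be a closed oriented $\C$-framed manifold of dimension
$4l-1$. Choose an oriented $W$ with $\partial W=M\sqcup M$. The
\emph{signature defect} is
$$\delta(M,\phi)~=~\tfrac12\big(\sigma(W)-L_l[W,\phi\sqcup\phi]\big)
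\in\Q~.$$
\end{defin}

By Novikov additivity and the signature theorem this is independent of
$W$. It is additive under disjoint union.

\begin{lemma}
\label{lemma:bounding}
If $M$ bounds an oriented manifold then $\delta(M,\phi)\in\Z_{(2)}$ and
$$d(M,\phi)~=~\semi(M;\Q)+\delta(M,\phi)\in\Z_2~.$$
\end{lemma}
\begin{proof}
Let $M=\partial W$, so that $\delta(M,\phi)=\sigma(W)-L_l[W,\phi]$. A
Chern monomial of weight $2l$ with a factor of odd index has at least two
such factors. We may keep one as a relative class and replace the other
by its image in $H^*(W;\Z)$. That image is an odd Chern class of a
complexified bundle, so it is torsion, and the Chern number is zero.
Hence $V_{2l}[W,\phi]\equiv L_l[W,\phi]$ by lemma \ref{lemma:wu} part 2.
Lemma \ref{lemma:rank} gives $\chi(W)\equiv\semi(M;\Q)+\sigma(W)$. Now
apply proposition \ref{prop:cobordism}.
\end{proof}

\section{Products and mapping tori.}
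\label{section:generators}

A $\C$-framed manifold need not bound; $SU(3)/SO(3)$ is an example. In
this section we find representatives of the cobordism classes on which
all our invariants can be calculated.

\subsection{Standard manifolds.}

For a closed $m$-manifold $X$ let
$$QX~=~X\times X\times\R\,/\,(x,y,t)\sim(y,x,t+1)$$
be the mapping torus of the interchange of factors. A map $e:X\to\C^p$
gives a map
\begin{equation}
\label{eqn:Q}
Qe:QX\to\C^{2p}~;~(x,y,t)\mapsto
\big(e(x)+e(y),\,\exp(\pi it)(e(x)-e(y))\big)~.
\end{equation}
If $e:X\to\C^m$ is a totally real immersion or embedding then so is
$$(\exp(2\pi it),Qe)~:~QX\to\C^{2m+1}~.$$
Indeed the first coordinate embeds the base circle, and on each fibre the
second is $e\times e$ followed by a complex linear isomorphism. In
particular a complex framing of $X$ determines one of $QX$.

\begin{defin}
A \emph{standard manifold} is a product of manifolds $Q^rN$ $(r\geq0)$,
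with the induced complex framing. Here each $N$ is a closed connected
orientable $\C$-framed manifold of some dimension $4j+1\geq5$ with
$\semi(N;\Z_2)=0$.
\end{defin}

By proposition \ref{prop:audin} and the remark after it, the framing of a
standard manifold is induced by a totally real embedding.

\subsection{The cobordism ring.}

Let $\LL_*$ be the cobordism ring of closed $\C$-framed manifolds, that
is the homotopy of the Thom spectrum of $U/O\to BO$. We use two results
about it and the unoriented cobordism ring $\NN_*$.
\begin{itemize}
\item (Smith and Stong \cite{ss}; see also \cite{audin85}.) The map
$\LL_*\to\NN_*$ is injective. The ring $\LL_*$ is a polynomial algebra
over $\Z_2$, with one generator in each odd dimension $m$ for which $m+1$
is not a power of 2. These generators are indecomposable in $\NN_*$.
\item (Brown \cite{brown}.) If $X$ is indecomposable in $\NN_*$ then so
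is $QX$.
\end{itemize}
The dimensions of the generators are the numbers $2^r(4j+2)-1$ with
$j\geq1$ and $r\geq0$. These are the dimensions of the $Q^rN$.

Following Wall \cite{wall}, let $D:\LL_m\to\LL_{m-1}$ send $[Y]$ to the
class of a regular level set of a map $Y\to S^1$ which lifts $w_1(Y)$,
such as the Maslov map. The Stiefel-Whitney numbers of the level set are
$w_1w_I[Y]$. Hence $D$ is independent of the map, it is a derivation, it
vanishes on orientable manifolds, and $D^2=0$.

\begin{lemma}
\label{lemma:DQ}
If $X$ is $\C$-framed and has odd dimension then $D[QX]=[X]^2$.
\end{lemma}
\begin{proof}
Let $u\in H^1(QX)$ be the class of the base circle, and let $tr$ be the
transfer from the double cover $X\times X\times S^1$. Evaluation on loops
in the fibre and on a loop $t\mapsto(x,x,t)$ shows that
$w_1(QX)=u+tr(w_1(X)\times1)$. We have $uw_I[QX]=w_I[X\times X]$. The
second term contributes a number on $X\times X\times S^1$ formed from
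classes pulled back from $X\times X$, and this is zero.
\end{proof}

\begin{prop}
\label{prop:generators}
There are connected orientable $\C$-framed manifolds $N_j$ $(j\geq1)$ of
dimension $4j+1$, with $\semi(N_j;\Z_2)=0$, such that:
\begin{enumerate}
\item $\LL_*$ is the polynomial algebra on the classes $[Q^rN_j]$.
\item The kernel of $D$ is spanned by the image of $D$ and the products
of distinct $[N_j]$.
\end{enumerate}
\end{prop}
\begin{proof}
Consider first the algebra $\Z_2[y_0,y_1,\ldots]$ with the derivation
$Dy_0=0$, $Dy_{r+1}=y_r^2$. It is free over $\Z_2[y_0^2,y_1^2,\ldots]$ on
the square-free monomials. As a complex it is the tensor product of the
span of $1,y_0$ with the Koszul complex of the sequence
$y_0^2,y_1^2,\ldots$. Its homology therefore has basis $1,y_0$. By lemma
\ref{lemma:DQ} and the K\"unneth formula, both parts will follow once we
have found $N_j$ which are indecomposable in $\NN_*$.

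Let $\cS_*$ be the cobordism ring belonging to $SU/SO$; its elements are
represented by orientable $\C$-framed manifolds. The groups $\cS_m$ are
finitely generated, and $\cS_*\otimes\Q=H_*(SU/SO;\Q)$ is an exterior
algebra on generators of degrees $5,9,13,\ldots$. Whitney sum gives an
equivalence $U(1)/O(1)\times SU/SO\simeq U/O$. The first factor carries
the M\"obius bundle, whose Thom spectrum is the mod 2 Moore spectrum. So
there is an exact sequence
$$\cS_m\xrightarrow{2}\cS_m\xrightarrow{\alpha}\LL_m
\xrightarrow{\beta}\cS_{m-1}\xrightarrow{2}\cS_{m-1}$$
with $\alpha\beta=D$. If $\alpha(x)=Dy$ then $x-\beta(y)\in2\cS_m$, and
$\beta(y)$ is torsion. Hence the image of $\cS_m$ in $H_m(\LL_*,D)$ has
dimension at least the rank of $\cS_m$.

Suppose that $N_1,\ldots,N_{j-1}$ have been found, and let $R$ be the
subalgebra generated by the $[Q^rN_i]$ with $i<j$. It contains every
decomposable element of $\LL_{4j+1}$. The products of distinct $[N_i]$
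with $i<j$ are a basis of $H_*(R,D)$, so
$$\dim H_{4j+1}(R,D)~=~\mathrm{rank}\,\cS_{4j+1}-1~.$$
Thus $\alpha(\cS_{4j+1})$ is not contained in $R$, and there is an
indecomposable orientable $\C$-framed manifold of dimension $4j+1$. Take
the connected sum of its components. If the semi-characteristic is odd,
take a further connected sum with $S^1\times S^{4j}$. These operations
preserve the class in $\NN_*$ and the triviality of the complexified
tangent bundle, and the result is $N_j$.
\end{proof}

\subsection{Orientable classes in dimension $4l-1$.}

\begin{lemma}
\label{lemma:reps}
Every class in the kernel of $D:\LL_{4l-1}\to\LL_{4l-2}$ contains an
oriented $\C$-framed manifold $(M_0,\phi_0)$ with
$$d(M_0,\phi_0)=0~,\qquad\semi(M_0;\Q)=0~,\qquad\delta(M_0,\phi_0)=0~.$$
\end{lemma}
\begin{proof}
The invariants are additive, so it is enough to treat the two kinds of
class in proposition \ref{prop:generators} part 2.

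\emph{Products of the $N_j$.} Such a product $M_0$ is standard, so $d=0$.
It has at least three factors, so $b(M_0;\Q)$ is divisible by 8. Write
$M_0=N_j\times P$. Since $\dim P\equiv2$ (mod 4) there is an oriented $Z$
with $\partial Z=P\sqcup P$, and we use $W=N_j\times Z$ to compute
$\delta$. The relative Chern classes are pulled back from
$(Z,\partial Z)$, so the $L$-number is zero. The middle cohomology of
$(W,\partial W)$ is the sum of two isotropic subspaces, on which the
degree in $N_j$ is respectively at most $2j$ and greater than $2j$. Hence
$\sigma(W)=0$, and $\delta=0$.

\emph{The image of $D$.} Let $Y=Y_1\times\ldots\times Y_s$ have dimension
$4l$, with $Y_a=Q^{r_a}N_{j_a}$ and some $r_a>0$. We construct a
representative of $D[Y]$.

Each $Q^rN$ is a bundle over $Q^r(pt)$ with fibre $N^{2^r}$. Applying
(\ref{eqn:Q}) $r$ times to a totally real embedding of $N$ gives a map
which is a totally real embedding on every fibre. Taking products we
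obtain a bundle $\pi:Y\to B$ over the $\C$-framed manifold
$B=\prod_aQ^{r_a}(pt)$, with fibres of dimension $m>0$, and a map
$e:Y\to\C^m$ which is a totally real embedding on every fibre. Give $Y$
the sum of the framing of $B$ and the vertical framing $de\otimes\C$.

Define maps to $S^1=\R/\Z$ inductively by
$$\lambda_N=0~,\qquad\lambda_{QX}(x,y,t)=\lambda_X(x)+\lambda_X(y)+t~.$$
They lift $w_1$, by the formula in the proof of lemma \ref{lemma:DQ}.
Choose a metric on $N$, and give $QX$ the metric induced from
$X\times X\times\R$. Then $d\lambda_{Q^rN}$ is parallel, and it is
non-zero for $r>0$. So $\lambda=\sum_a\lambda_{Y_a}:Y\to S^1$ is a
submersion which lifts $w_1(Y)$ and factors through $B$. Let
$M_0\subset Y$ and $B_0\subset B$ be the level sets at $0$, with the
restricted framings. Then $[M_0]=D[Y]$.

Cutting $Y$ along $M_0$ gives a cylinder. As $\lambda$ lifts $w_1$, the
cylinder can be oriented so that its boundary is two copies of $M_0$ with
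the same orientation. It has signature zero and the framing extends over
it, so $\delta=0$.

Let $h:B_0\to\C^{\dim B_0}$ be a self-transverse totally real immersion
inducing the framing of $B_0$. Choose $z:B_0\to\C^m$ with widely
separated values at the finitely many points where $h$ is not injective.
Then
$$M_0\to\C^{\dim B_0}\times\C^m~;~x\mapsto
\big(h(\pi x),\,e(x)+z(\pi x)\big)$$
is injective. Its derivative is block triangular with diagonal blocks
$dh$ and $de$, so it is a totally real embedding which induces the given
framing. Hence $d=0$.

It remains to show that 4 divides $b(M_0;\Q)$. If some $r_a=0$ then $M_0$
is the product of $N_{j_a}$ and a closed $\C$-framed manifold of positive
dimension. Both have even total Betti number, by lemma \ref{lemma:wu}
part 3. Otherwise each $Y_a$ has dimension $\equiv3$ (mod 4), so
$s\geq4$. The forms $d\lambda_{Y_a}$ restrict to parallel forms on the
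totally geodesic hypersurface $M_0$, where they span a space of dimension
$s-1$. Exterior product and contraction with a parallel 1-form preserve
harmonic forms. The harmonic forms are therefore a free module over the
exterior algebra on this space, and $2^{s-1}$ divides $b(M_0;\Q)$.
\end{proof}

\section{Identifying the double point number.}
\label{section:identify}

We can now express $d$ in terms of the invariants of section
\ref{section:sign}.

\begin{prop}
\label{prop:main}
Let $(M,\phi)$ be a closed $\C$-framed manifold of dimension
$n=2k-1\geq3$.
\begin{enumerate}
\item If $n=4j+1$ then
$$d(M,\phi)~=~\tau(M,\phi)+w_2w_{n-2}[M]~.$$
\item If $n=4l-1$ and $M$ is oriented then $\delta(M,\phi)\in\Z_{(2)}$
and
$$d(M,\phi)~=~\semi(M;\Q)+\delta(M,\phi)~.$$
\item In all cases there is a manifold $W$ with
$\partial W=M\sqcup M_0$, where $(M_0,\phi_0)$ is a (possibly empty)
disjoint union of standard manifolds. For any such $W$
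$$d(M,\phi)~=~\chi(W)+V_k[W,\phi\sqcup\phi_0]~.$$
\end{enumerate}
\end{prop}

Together with proposition \ref{prop:gromov} and corollary
\ref{cor:change} this solves the embedding problem.

\begin{corollary}
\label{cor:embed}
A closed connected manifold $M$ of dimension $n=2k-1\geq3$ has a totally
real embedding in $\C^n$ only if $TM\otimes\C$ is trivial. Suppose that
it is trivial, and choose any complex framing $\phi$.
\begin{enumerate}
\item If $k$ is not a power of 2, then $M$ embeds if and only if the
right hand side of the relevant formula in proposition \ref{prop:main} is
zero.
\item If $k$ is a power of 2, then $M$ embeds if and only if that right
hand side is zero or $c_k(g)\neq0$ for some $g\in K^{-1}(M)$.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of proposition \ref{prop:main}]
For part 1, corollary \ref{cor:change} and lemma \ref{lemma:tau} show
that
$$(M,\phi)~\mapsto~d(M,\phi)+\tau(M,\phi)+w_2w_{n-2}[M]$$
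is a homomorphism $\LL_n\to\Z_2$. By proposition \ref{prop:generators}
the group $\LL_n$ is spanned by $[N_j]$ and by standard manifolds with at
least three factors.

On such a product $d=0$. Each factor has even total Betti number with
coefficients in its own system $\C_\phi$, so $\tau=0$ by the K\"unneth
formula. Every term of $w_{n-2}$ contains the top Stiefel-Whitney class
of some factor, and this vanishes since the factor has odd dimension.

On $N_j$ the Maslov class is divisible by 2. We can change the framing by
a map $N_j\to U(1)$ so that the Maslov class is zero; this does not
affect the class in $\LL_n\subset\NN_n$. Then $d=0$ by proposition
\ref{prop:audin}, and $\tau=\semi(N_j;\Q)$. The theorem of Lusztig,
Milnor and Peterson \cite{lmp} for orientable $(4j+1)$-manifolds gives
$$\semi(N_j;\Q)+w_2w_{n-2}[N_j]~=~\semi(N_j;\Z_2)~=~0~.$$
So the homomorphism is zero.

For part 2, we have $D[M]=0$ because $M$ is orientable. Let $M_0$ be the
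representative of $[M]$ given by lemma \ref{lemma:reps}. Then
$M\sqcup M_0$ bounds, and so bounds an oriented manifold. Apply lemma
\ref{lemma:bounding} to $M\sqcup M_0$. The manifold $M_0$ contributes
zero to each of the three terms.

For part 3, the existence of $W$ is proposition \ref{prop:generators}
part 1. Standard manifolds have $d=0$, so the formula is proposition
\ref{prop:cobordism}.
\end{proof}

\section{Applications and examples.}
\label{section:examples}

\subsection{Two families of sphere bundles.}

Let $W^{2k}$ be the disc bundle of one of the following bundles of rank
$k\geq2$:
\begin{enumerate}
\item for $k=2l$, the product of $l$ Hopf line bundles over $(S^2)^l$;
\item for any $k$, the product of $k$ M\"obius bundles over $(S^1)^k$.
\end{enumerate}
The Hopf bundle, regarded as a real bundle, and the M\"obius bundle both
have trivial complexification. So $W$ has a complex framing. Since
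$\chi(W)$ is even, $M=\partial W$ has a totally real embedding in
$\C^{2k-1}$. In the first family $M$ is simply-connected and in the
second it is non-orientable.

The Euler class generates the top cohomology of the base, integrally in
the first family and modulo 2 in the second. So the intersection form of
$W$ has rank one, and lemma \ref{lemma:rank} gives $\semi(M;\Z_2)=1$. In
the first family the same holds over every field, and the
semi-characteristic is cancelled by $\delta=\pm1$.

Now take the boundary connected sum of $W$ with $S^k\times D^k$. This
increases the Euler characteristic by one and does not change the rank.
Hence $M'=M\#(S^k\times S^{k-1})$ has semi-characteristic zero and $d=1$.
If $k$ is not a power of 2 then $M'$ has no totally real embedding in
$\C^{2k-1}$. The smallest cases are $k=6$ in the first family and $k=3$
in the second.

\subsection{Manifolds with trivial Stiefel-Whitney classes.}

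The examples above need their non-zero Stiefel-Whitney classes:

\begin{corollary}
If $k$ is not a power of 2 and $w_i(M)=0$ for all $i>0$, then
$d(M,\phi)=\semi(M;\Z_2)$.
\end{corollary}
\begin{proof}
The manifold $M$ bounds some $W$, and each $w_i(W)$ lifts to a class
$x_i\in H^i(W,M)$. A product of two or more relative classes depends only
on their images in $H^*(W)$. By lemma \ref{lemma:wu} part 1 we may
therefore replace $c_i(W,\phi)$ by $x_i^2$ in $V_k$. This gives
$V_k[W,\phi]=x^2[W]$, where $x=V_k(x_1,\ldots,x_k)$ lifts the Wu class
$v_k(W)$. Thus $x$ is a characteristic element of the intersection form,
and $x^2[W]$ is the rank modulo 2. Apply proposition
\ref{prop:cobordism} and lemma \ref{lemma:rank}.
\end{proof}

\subsection{Exact Lagrangian immersions.}

Let $M$ be closed and connected of odd dimension $n\geq3$. Ekholm,
Eliashberg, Murphy and Smith \cite{eems} proved that in each regular
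homotopy class of Lagrangian immersions $M\to\C^n$ the least number of
double points of a self-transverse exact immersion is 1 or 2. Lagrangian
immersions are totally real, so proposition \ref{prop:main} decides
between these values in every case: the minimum is 1 if $d(M,\phi)=1$,
and 2 otherwise.

\begin{thebibliography}{99}

\bibitem{audin85} M.~Audin, \emph{Quelques calculs en cobordisme
lagrangien}, Ann. Inst. Fourier \textbf{35} (1985), no.~3, 159--194.

\bibitem{audin} M.~Audin, \emph{Fibr\'es normaux d'immersions en
dimension double, points doubles d'immersions lagrangiennes et
plongements totalement r\'eels}, Comment. Math. Helv. \textbf{63} (1988),
593--623.

\bibitem{brown} R.~L.~W.~Brown, \emph{Immersions and embeddings up to
cobordism}, Canad. J. Math. \textbf{23} (1971), 1102--1115.

\bibitem{eems} T.~Ekholm, Y.~Eliashberg, E.~Murphy and I.~Smith,
\emph{Constructing exact Lagrangian immersions with few double points},
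Geom. Funct. Anal. \textbf{23} (2013), 1772--1803.

\bibitem{em} Y.~Eliashberg and N.~Mishachev, \emph{Introduction to the
$h$-principle}, Graduate Studies in Mathematics 48, Amer. Math. Soc.,
2002.

\bibitem{forstneric} F.~Forstneri\v{c}, \emph{On totally real embeddings
into $\C^n$}, Exposition. Math. \textbf{4} (1986), 243--255.

\bibitem{gromov} M.~Gromov, \emph{Partial differential relations},
Springer, 1986.

\bibitem{hirzebruch} F.~Hirzebruch, \emph{Hilbert modular surfaces},
Enseign. Math. \textbf{19} (1973), 183--281.

\bibitem{hsv} R.~S.~Hoekzema, L.~Stehouwer and S.~Vesel\'a, \emph{SKK
groups of manifolds and non-unitary invertible TQFTs}, arXiv:2504.07917.

\bibitem{kt} N.~Kasuya and M.~Takase, \emph{Generic immersions and
totally real embeddings}, Internat. J. Math. \textbf{29} (2018), 1850073.

\bibitem{korz} A.~Korzeniewski, \emph{Absolute Whitehead torsion}, Geom.
Topol. \textbf{11} (2007), 215--249.

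\bibitem{lmp} G.~Lusztig, J.~Milnor and F.~P.~Peterson,
\emph{Semi-characteristics and cobordism}, Topology \textbf{8} (1969),
357--359.

\bibitem{ss} L.~Smith and R.~E.~Stong, \emph{Exotic cobordism theories
associated with classical groups}, J. Math. Mech. \textbf{17} (1968),
1087--1102.

\bibitem{wall} C.~T.~C.~Wall, \emph{Determination of the cobordism ring},
Ann. of Math. \textbf{72} (1960), 292--311.

\bibitem{wells} R.~O.~Wells, \emph{Compact real submanifolds of a complex
manifold with nondegenerate holomorphic tangent bundles}, Math. Ann.
\textbf{179} (1969), 123--129.

\bibitem{whitney1} H.~Whitney, \emph{The self-intersections of a smooth
$n$-manifold in $2n$-space}, Ann. of Math. \textbf{45} (1944), 220--246.

\bibitem{whitney2} H.~Whitney, \emph{The singularities of a smooth
$n$-manifold in $(2n-1)$-space}, Ann. of Math. \textbf{45} (1944),
247--293.

\end{thebibliography}

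\end{document}
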